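\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Exact and local bounds for the largest Laplacian eigenvalue of induced-$K_{1,k}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu(G)$ be the largest Laplacian eigenvalue of a graph $G$. Liu and Ning (2026)
proved that $\mu(G)\leq(2-\frac2k)(d+1)$ if $G$ has maximum degree $d$ and no induced
$K_{1,k}$. We determine the maximum $M(d,k)$ of $\mu(G)$ over these graphs for all $d$
and $k$, and we find all connected extremal graphs. For $k\geq3$, the maximum is below
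the Liu--Ning bound unless $k$ divides $d+1$. We then show that every graph without
isolated vertices satisfies
\[
\mu(G)\leq\max_{v}M(d_v,\alpha_v+1),
\]
where $d_v$ is the degree of $v$ and $\alpha_v$ is the independence number of its
neighborhood. We also prove the Anderson--Morley type bound
$\mu(G)\leq(1-\frac1k)\max_{uv\in E(G)}(d_u+d_v+2)$ for induced $K_{1,k}$-free graphs.
The main tool is a maximum principle for sums of eigenvector entries.
\end{abstract}

\section{Introduction}

We consider only finite simple graphs. The adjacency and Laplacian matrices of a graph $G$
are written $A(G)$ and $L(G)$. Let $\mu(G)$ be the largest eigenvalue of $L(G)$, let
$\lambda_{\min}(G)$ be the least eigenvalue of $A(G)$, and let $\Delta(G)$ be the maximum
degree. A vertex $v$ has degree $d_v$, open neighborhood $N(v)$, closed neighborhood
$N[v]$, and local independence number $\alpha_v:=\alpha(G[N(v)])$. Anderson and Morley
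\cite{AM} proved that
\begin{equation}\label{eq:AM}
\mu(G)\leq\max_{uv\in E(G)}(d_u+d_v)\leq2\Delta(G).
\end{equation}

A graph is induced $K_{1,k}$-free exactly when $\alpha_v\leq k-1$ for all $v$. For such
graphs of maximum degree $d$, Aharoni, Alon, and Berger \cite{AAB} obtained
$\mu(G)\leq(2-\frac1{2k-2}+o(1))d$, and they asked whether the coefficient can be lowered
to $2-\frac2k$. Liu and Ning \cite{LN} recently answered the question by proving
\begin{equation}\label{eq:LN}
\mu(G)\leq\left(2-\frac2k\right)(d+1).
\end{equation}
The examples in \cite{AAB} attain \eqref{eq:LN} when $k$ divides $d+1$. For other degrees
the bound need not be attained. For instance, it gives $\lambda_{\min}(G)\geq-7/3$ for cubic
claw-free graphs, whereas Cioab\u{a}, Elzinga, and Gregory \cite{CEG} had obtained a lower
bound of about $-2.272$. As far as we know, the optimal bound was not known even in this case.

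We determine the optimal bound for all $d$ and $k$. Given integers $d\geq1$ and $k\geq2$,
write $d+1=kt+s$ with $t=\lfloor d/k\rfloor$ and $1\leq s\leq k$, and define
\begin{equation}\label{eq:M}
M(d,k):=2(d-t)+\delta,\qquad
\delta:=\frac{\sqrt{(d-1)^2+8t(k-s)}-(d-1)}{2}.
\end{equation}
The \emph{balanced partition} of $d+1$ has $s$ parts equal to $t+1$ and $k-s$ parts equal to $t$.

For a graph $B$ with positive integer vertex weights $\bm w=(w_a)$, the \emph{clique
extension} $B[\bm w]$ consists of disjoint cliques $V_a$ of order $w_a$, where $V_a$ and
$V_b$ are completely joined if $ab\in E(B)$ and have no edges between them otherwise. Let
$\mathcal E(d,k)$ be the family of all $B[\bm w]$ such that $B$ is connected and bipartite,
and the weights on each closed neighborhood of $B$ are, as a multiset, the nonzero parts
of the balanced partition of $d+1$.

\begin{theorem}\label{thm:exact}
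Let $k\geq3$ and $d\geq2$ be integers, and let $G$ be an induced $K_{1,k}$-free graph with
$\Delta(G)\leq d$. Then
\[
\mu(G)\leq d-\lambda_{\min}(G)\leq M(d,k).
\]
If $G$ is connected, then each of the equalities $\mu(G)=M(d,k)$ and
$\lambda_{\min}(G)=d-M(d,k)$ holds if and only if $G\in\mathcal E(d,k)$. The family
$\mathcal E(d,k)$ is nonempty and consists of $d$-regular induced $K_{1,k}$-free graphs.
\end{theorem}

If $k=2$ or $d=1$, then all components of $G$ are complete, and the maximum of $\mu(G)$ is
again $M(d,k)=d+1$. The number $M(d,k)$ never exceeds the right-hand side of \eqref{eq:LN}.
For fixed $k\geq3$ and $k\nmid d+1$, it is smaller by an amount of order $1/d$; see
\eqref{eq:gap}. We have $M(3,3)=3+\sqrt5$, and $\mathcal E(3,3)$ consists of the clique
extensions of the cycles $C_{6j}$ with weights $1,1,2,1,1,2,\ldots$. This gives the sharp
form of the bound in \cite{CEG}.

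\begin{corollary}\label{cor:cubic}
Every claw-free graph $G$ with $\Delta(G)\leq3$ satisfies $\lambda_{\min}(G)\geq-\sqrt5$.
For connected $G$, equality holds if and only if $G$ is a ring of an even number of diamonds.
\end{corollary}

Our second theorem extends the exact bound to all graphs. It pairs the degree of each
vertex with the local independence number of the same vertex.

\begin{theorem}\label{thm:local}
Every graph $G$ without isolated vertices satisfies
\[
\mu(G)\leq\max_{v\in V(G)}M(d_v,\alpha_v+1)
\leq\max_{v\in V(G)}\frac{2\alpha_v}{\alpha_v+1}(d_v+1).
\]
\end{theorem}

The function $M$ cannot be lowered here at any pair $(d_v,\alpha_v+1)$ that occurs in a
graph. For irregular graphs the gain over \eqref{eq:LN} can be a constant factor. For
example, if no vertex of degree greater than $\frac23\Delta(G)$ is the center of an induced
claw, then $\mu(G)\leq\frac43(\Delta(G)+1)$, however large the induced stars at the other
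vertices are.

Our third theorem strengthens \eqref{eq:LN} in the way that the first bound in
\eqref{eq:AM} strengthens the second.

\begin{theorem}\label{thm:edge}
Let $k\geq2$, and let $G$ be an induced $K_{1,k}$-free graph with at least one edge. Then
\[
\mu(G)\leq\left(1-\frac1k\right)\max_{uv\in E(G)}(d_u+d_v+2).
\]
\end{theorem}

The three theorems are proved in Section~\ref{sec:main}. For the first two, we follow
\cite{LN} in separating the neighbors of a vertex by sign. In place of the weighted
Caro--Wei inequality used there, we run a Collatz--Wielandt type argument on sets of
vertices, which keeps track of the fact that their sizes are integers. The third theorem
comes from the Motzkin--Straus inequality \cite{MS} and a cancellation over triangles.
Section~\ref{sec:applications} gives applications, and Section~\ref{sec:sharpness} contains
the constructions.

\section{Proofs of the main results}\label{sec:main}

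We begin with some properties of $M(d,k)$. The number $\delta$ in \eqref{eq:M} is the
nonnegative root of
\begin{equation}\label{eq:delta}
\delta(d-1+\delta)=2t(k-s).
\end{equation}
Put $\delta_0:=2(k-s)/k$. Then $(2-\frac2k)(d+1)-M(d,k)=\delta_0-\delta$, and
\eqref{eq:delta} gives
\begin{equation}\label{eq:gap}
(\delta_0-\delta)(d-1+\delta+\delta_0)=\frac{2s(k-s)(k-2)}{k^2}.
\end{equation}
Hence $0\leq\delta\leq\delta_0<2$ and $M(d,k)\leq(2-\frac2k)(d+1)$, with equality in the
latter exactly when $k=2$ or $s=k$. Since $\delta=0$ when $t=0$, we also have $M(d,k)\leq2d$.

\subsection{The exact bound}

Let $\bm x\in\mathbb R^{V(G)}$ be nonzero, and suppose that there are numbers
$\theta_v\geq0$ with
\begin{equation}\label{eq:eigen}
\theta_vx_v+\sum_{u\in N[v]}x_u=0\qquad(v\in V(G)).
\end{equation}
Write $y_v:=|x_v|$ and $y(W):=\sum_{u\in W}y_u$. For a vertex $v$ with $x_v\neq0$, let
\[
N^+(v):=\{u\in N[v]:x_ux_v>0\},\qquad N^-(v):=\{u\in N[v]:x_ux_v<0\}.
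\]
Then \eqref{eq:eigen} reads
\begin{equation}\label{eq:signs}
\theta_vy_v+y(N^+(v))=y(N^-(v)).
\end{equation}
A \emph{cluster} is a pair $(v,W)$ such that $x_v\neq0$, $v\in W\subseteq N^+(v)$, and
$y_u\leq y_v$ for all $u\in W$.

The usual greedy algorithm for independent sets splits $N^-(v)$ into clusters. Start with
$R_1:=N^-(v)$. While $R_i\neq\emptyset$, choose any $u_i\in R_i$ with $y_{u_i}$ maximum,
and put $W_i:=N[u_i]\cap R_i$ and $R_{i+1}:=R_i\setminus W_i$. All entries of $\bm x$ on
$N^-(v)$ have one sign, so each $(u_i,W_i)$ is a cluster. We call any sequence
$(u_1,W_1),\ldots,(u_p,W_p)$ obtained in this way a \emph{greedy decomposition} of $N^-(v)$.

Let $\phi$ be a positive function on the positive integers. Scale $\bm x$ so that
$y(W)\leq|W|\phi(|W|)$ for all clusters $(v,W)$, with equality for at least one. A cluster
with equality is called \emph{tight}. The following lemma is our maximum principle.

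\begin{lemma}\label{lem:max}
Let $(v,W_0)$ be a tight cluster, let $(u_1,W_1),\ldots,(u_p,W_p)$ be a greedy
decomposition of $N^-(v)$, and put $w_i:=|W_i|$. Then $p\leq\alpha_v$,
$\sum_{i=0}^pw_i\leq d_v+1$, and
\begin{equation}\label{eq:max}
(\theta_v+w_0)\phi(w_0)\leq\sum_{i=1}^pw_i\phi(w_i).
\end{equation}
If $\theta_v>0$ and equality holds in \eqref{eq:max}, then $W_0=N^+(v)$, the vector
$\bm y$ is constant on $W_0$, and every $(u_i,W_i)$ is tight.
\end{lemma}

\begin{proof}
The vertices $u_1,\ldots,u_p$ are pairwise nonadjacent neighbors of $v$, and
$W_0,\ldots,W_p$ are disjoint subsets of $N[v]$. This gives the first two inequalities.
Since $y_v\geq y(W_0)/w_0=\phi(w_0)$, equation \eqref{eq:signs} yields
\[
(\theta_v+w_0)\phi(w_0)\leq\theta_vy_v+y(W_0)\leq\theta_vy_v+y(N^+(v))
=\sum_{i=1}^py(W_i)\leq\sum_{i=1}^pw_i\phi(w_i).
\]
The last assertion lists the conditions for equality in these three inequalities.
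\end{proof}

The next lemma explains the formula for $M(d,k)$.

\begin{lemma}\label{lem:balanced}
Let $k\geq3$, $d\geq2$, and $\theta:=M(d,k)-d-1$. Then $\theta>0$. If
$w_0,\ldots,w_{k-1}$ are nonnegative integers with sum at most $d+1$, then
\[
\sum_{i=0}^{k-1}\frac{w_i}{\theta+2w_i}\leq1,
\]
with equality if and only if they form the balanced partition of $d+1$.
\end{lemma}

\begin{proof}
We have $\theta=d-1-2t+\delta$, which is positive if $t=0$. If $t\geq1$, then
$d\geq kt\geq2t+1$. Equality holds throughout only for $d=k=3$, and then $\delta>0$.
Thus $\theta>0$.

The function $w/(\theta+2w)$ is strictly increasing and strictly concave for $w\geq0$, so
the balanced partition of $d+1$ is the only maximizer of the sum. With
$z:=\theta+2t=d-1+\delta$, the maximum equals
\[
\frac{(k-s)t}{z}+\frac{s(t+1)}{z+2}=\frac{(d+1)z+2t(k-s)}{z(z+2)}
=\frac{(d+1+\delta)z}{z(z+2)}=1,
\]
where we used \eqref{eq:delta}.
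\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The first inequality holds because
$\bm x^{\mathrm T}L(G)\bm x\leq d\,\bm x^{\mathrm T}\bm x-\bm x^{\mathrm T}A(G)\bm x$ for all $\bm x$.
Put $\theta:=M(d,k)-d-1$ and $\theta':=-1-\lambda_{\min}(G)$, and suppose that
$\theta'\geq\theta$. An eigenvector $\bm x$ for $\lambda_{\min}(G)$ satisfies
\eqref{eq:eigen} with $\theta_v=\theta'>0$. Take $\phi(w):=1/(\theta+2w)$. For every tight
cluster $(v,W_0)$ and every greedy decomposition of $N^-(v)$, Lemmas~\ref{lem:max}
and~\ref{lem:balanced} give
\[
1-\frac{w_0}{\theta+2w_0}\leq\frac{\theta'+w_0}{\theta+2w_0}
\leq\sum_{i=1}^p\frac{w_i}{\theta+2w_i}\leq1-\frac{w_0}{\theta+2w_0}.
\]
So equality holds throughout, and $\theta'=\theta$. This proves
$d-\lambda_{\min}(G)\leq M(d,k)$.

Now let $G$ be connected, and suppose that one of the two equalities in the theorem holds.
Then $\theta'=\theta$, so the argument above applies. Call a vertex $v$ \emph{tight} if
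some cluster $(v,W)$ is tight. By the equality cases of the two lemmas, every tight vertex
$v$ and every greedy decomposition of $N^-(v)$ have the following properties.
\begin{enumerate}
\item[(a)] The only tight cluster $(v,W)$ has $W=N^+(v)$, and $\bm y$ is constant on $N^+(v)$.
\item[(b)] Each $u_i$ is tight, and $W_i=N^+(u_i)$.
\item[(c)] The numbers $|N^+(v)|,|W_1|,\ldots,|W_p|$ are the nonzero parts of the balanced
partition of $d+1$. In particular, $N[v]=N^+(v)\cup N^-(v)$.
\end{enumerate}

Let $v$ be tight and let $u\in N^-(v)$, say $u\in W_i$. By (a) applied to $u_i$, we have
$y_u=y_{u_i}$, so $u$ could have been chosen at step $i$. Therefore (b) shows that
\begin{equation}\label{eq:spread}
u\text{ is tight and }N^+(u)\subseteq N^-(v)\qquad\text{for all }u\in N^-(v).
\end{equation}
Such a vertex $u$ exists by \eqref{eq:signs}. Applying \eqref{eq:spread} with $u$ in place
of $v$, we see that $N^+(v)\subseteq N^-(u)$ and that all vertices of $N^-(u)$ are tight.
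By (c), every neighbor of $v$ is tight. Since $G$ is connected, all vertices are tight.

We claim that each $N^+(u)$ is a clique. Suppose that $u',u''\in N^+(u)$ are distinct and
nonadjacent. Take $v\in N^-(u)$ and a greedy decomposition of $N^-(v)$ in which $u$ is
chosen, say at step $i$. By (a) and (b), both $u'$ and $u''$ lie in $R_i$ and maximize
$\bm y$ there. We may therefore choose $u'$ at step $i$ and $u''$ at step $i+1$ instead.
By (b), the disjoint sets $W_i$ and $W_{i+1}$ of the new decomposition both contain $u$, a
contradiction.

It follows that $u'\in N^+(u)$ is an equivalence relation whose classes are cliques. An
edge between two classes joins vertices of opposite signs, and two applications of
\eqref{eq:spread} show that these classes are completely joined. Hence $G$ is a clique
extension of a connected bipartite graph, and (b) and (c) give $G\in\mathcal E(d,k)$. The
converse and the last assertion of the theorem follow from Proposition~\ref{prop:extension},
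whose proof uses only Lemma~\ref{lem:balanced}.
\end{proof}

\subsection{The local bound}

For Theorem~\ref{thm:local} we need one function $\phi$ that serves all pairs $(d,k)$ at once.

\begin{lemma}\label{lem:universal}
For every real $\mu>2$ there is a positive function $\phi$ on the nonnegative integers with
the following property. If $d\geq1$, $k\geq3$, and $M(d,k)<\mu$, then
\[
E:=(\mu-d-1+w_0)\phi(w_0)-\sum_{i=1}^{k-1}w_i\phi(w_i)>0
\]
for all integers $w_0\geq1$ and $w_1,\ldots,w_{k-1}\geq0$ with sum at most $d+1$.
\end{lemma}

\begin{proof}
Write $\mu=2m+\varepsilon$ with $m\geq1$ an integer and $0<\varepsilon\leq2$. Put
\[
c:=m-1+\varepsilon,\qquad\phi_0(w):=\frac1{(c+w)(c+w+1)},
\]
and let $E_0$ be the value of $E$ for $\phi=\phi_0$. We show that $\phi_0$ works after at
most one of its values is changed.

The assertion becomes stronger as $d$ grows, and $M(m,k)\leq2m<\mu$. So we may assume that
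$d\geq m$. Within this proof we use the notation
\begin{gather*}
t:=d-m,\qquad s:=d+1-kt,\qquad z:=c+t=d-1+\varepsilon,\\
\theta:=c-t=\mu-d-1,\qquad\Gamma:=\varepsilon z-2t(k-s),\qquad Q:=z(z+1)(z+2).
\end{gather*}

\smallskip\noindent\emph{Step 1: we have $s\geq1$, $\Gamma>0$, and $z>kt$.}
From $2(d-\lfloor d/k\rfloor)\leq M(d,k)<2m+2$ we get $t\leq\lfloor d/k\rfloor$, so $s\geq1$.
If $t<\lfloor d/k\rfloor$, then $s>k$ and $\Gamma>0$. If $t=\lfloor d/k\rfloor$, then
$M(d,k)<\mu$ means that $\delta<\varepsilon$, and $\Gamma>0$ by \eqref{eq:delta}. Finally,
$z=kt+s-2+\varepsilon$. Thus $z\leq kt$ would force $s=1$ and $\varepsilon\leq1$, and then
$\Gamma\leq kt-2t(k-1)\leq0$. So $z>kt$, that is, $\theta>(k-2)t$.

\smallskip\noindent\emph{Step 2: a formula for $E_0$.}
For $w=t+j\geq0$ we have
\begin{align*}
Qw\phi_0(w)&=t(z+2)+\theta j-S(j),&
S(j)&:=\frac{j(j-1)\big(\theta(z+j)+c(z+2)\big)}{(z+j)(z+j+1)},\\
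Q(\theta+w)\phi_0(w)&=c(z+2)-\theta j+T(j),&
T(j)&:=\frac{j(j-1)\big(\theta(z+j)-t(z+2)\big)}{(z+j)(z+j+1)}.
\end{align*}
To check the first identity, multiply it by $(z+j)(z+j+1)$. The terms in $j^3$ cancel, and
the two sides agree at $j=0,1,-z$. The second identity is the first with $c$ and $t$
exchanged. Put $j_i:=w_i-t$ and $h:=d+1-\sum_{i\geq0}w_i\geq0$, so that
$h+\sum_{i\geq0}j_i=s$. Since $(z-kt)(z+2)-\theta s=\Gamma$, we obtain
\begin{equation}\label{eq:E0}
QE_0=\Gamma+\theta h+T(j_0)+\sum_{i=1}^{k-1}S(j_i).
\end{equation}
Each $S(j_i)$ is nonnegative, since $j_i$ is an integer. If $j_0\geq0$, then $T(j_0)\geq0$
because $\theta>t$. If $k\geq4$, then $T(j_0)\geq0$ for every $w_0\geq1$, because
$\theta(z+j_0)\geq2t(c+1)\geq t(z+2)$.

We also need a lower bound on $S$. When $z>1$, let
\[
\psi(j):=\frac{zj(j-1)}{z+2j-1}=\frac z4\left(2j-1-z+\frac{z^2-1}{z+2j-1}\right)\qquad(j\geq0).
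\]
This function is convex and vanishes at $0$ and $1$, so it is nondecreasing on the
nonnegative integers. Step~1 gives $\theta>z/3$ and $c>2z/3$, whence
$\theta(z+j)+c(z+2)\geq\frac z3(3z+j+4)$. Moreover,
\[
(3z+j+4)(z+2j-1)-3(z+j)(z+j+1)=(j-2)(z+2-j).
\]
As $d<z+1$, it follows that
\begin{equation}\label{eq:psi}
S(j)\geq\psi(j)\qquad\text{for all integers }0\leq j\leq d.
\end{equation}

\smallskip\noindent\emph{Step 3: the case $k=3$ and $j_0<0$.}
Write $j_0=-\ell$. Then $1\leq\ell\leq t-1$, so $t\geq2$ and $z>6$. From $\theta>t$ and
$z>3t$ we get
\begin{equation}\label{eq:T}
-T(-\ell)<\frac{\ell(\ell+1)(\ell+2)t}{(3t-\ell)(3t-\ell+1)}\leq
\begin{cases}
2/5&\text{if }\ell=1,\\
\ell(\ell+1)/4&\text{if }\ell\geq2.
\end{cases}
\end{equation}
Let $a:=\max\{j_1,0\}$, $b:=\max\{j_2,0\}$, and $P:=\theta h+\psi(a)+\psi(b)$. Note that
$h+a+b\geq s+\ell\geq\ell+1$.

Suppose that $\ell\geq2$. Decrease the nonnegative integers $h,a,b$ until their sum is
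$\ell+1$, and then make $|a-b|\leq1$ while keeping $a+b$ fixed. Neither operation increases
$P$. Now $2a-1$ and $2b-1$ are at most $t<z/3$, so
\[
P\geq\theta h+\tfrac34\big(a(a-1)+b(b-1)\big).
\]
Moving one unit from $h$ to the smaller of $a$ and $b$ changes the right-hand side by
$\frac32\min\{a,b\}-\theta\leq\frac34t-\theta<0$. Repeating this until $h=0$ gives
\[
P\geq\tfrac34\lfloor\ell^2/2\rfloor\geq\ell(\ell+1)/4>-T(-\ell).
\]

Suppose that $\ell=1$. If $h\geq1$ or $\max\{a,b\}\geq2$, then
$P\geq\min\{\theta,\psi(2)\}>1>-T(-1)$. Otherwise $h=0$ and $j_1=j_2=s=1$, that is,
\begin{equation}\label{eq:exception}
k=3,\qquad d=3t,\qquad t\geq2,\qquad(w_0,w_1,w_2)=(t-1,t+1,t+1).
\end{equation}
Together with \eqref{eq:E0}--\eqref{eq:T}, this proves that, for every value of $j_0$,
\begin{equation}\label{eq:summary}
\begin{aligned}
QE_0&\geq\Gamma+\textstyle\sum_{i\geq1}S(j_i)&&\text{if }k\geq4,\\
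QE_0&\geq\Gamma+\textstyle\sum_{i\geq1,\ j_i<0}S(j_i)&&\text{if $k=3$ and \eqref{eq:exception} fails},\\
QE_0&>\Gamma-2/5&&\text{if \eqref{eq:exception} holds}.
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Step 4: changing one value of $\phi_0$.}
In \eqref{eq:exception} we have $m=2t$. So we can take $\phi=\phi_0$ unless $m=2\tau$ for
an integer $\tau\geq2$, $M(3\tau,3)<\mu$, and
\[
0<\Gamma_*=\varepsilon(3\tau-1+\varepsilon)-4\tau<2/5,
\]
where a star marks the value of a quantity at $(d,k)=(3\tau,3)$. Assume that we are in this
situation. The expression for $\Gamma_*$ is increasing in $\varepsilon$, is negative at
$\varepsilon=6/5$, and equals $4/9$ at $\varepsilon=4/3$. Hence $6/5<\varepsilon<4/3$ and
$z\geq c>2\tau\geq4$. Let $\phi$ agree with $\phi_0$ except that
\[
\phi(\tau-1):=\phi_0(\tau-1)+\eta,\qquad\eta:=\frac{2}{5(2\tau-1)Q_*}.
\]
Since $s\geq1$, we have $2\tau=d-t\geq(k-1)t$. Thus $t\leq\tau$ and $Q\leq Q_*$, and
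$t<\tau$ if $k\geq4$. Passing from $\phi_0$ to $\phi$ lowers $QE$ only through the indices
$i\geq1$ with $w_i=\tau-1$. Each such index causes a loss of $Q\eta(\tau-1)<1/5$.

If $k=3$, it suffices to treat the largest value $d=3\tau$, for which $t=\tau$. In the case
\eqref{eq:exception} there is no loss, and the first term of $QE$ gains
$Q_*\eta(c-1)>2/5$. In the other cases, each index that causes a loss has $j_i=-1$, and
$S(-1)>2c/z>1$. So $E>0$ by \eqref{eq:summary}.

If $k\geq4$ and $t\leq\tau-3$, then each index that causes a loss has $j_i\geq2$, and
$S(j_i)\geq\psi(2)>1$. Again $E>0$.

Finally, let $k\geq4$ and $t\in\{\tau-1,\tau-2\}$. The total loss is at most
\[
Q_*\eta d\leq\frac{2(3\tau-1)}{5(2\tau-1)}\leq\frac23.
\]
Since $z=z_*-(\tau-t)$, the number $\Gamma$ differs by an even integer from
$2+\Gamma_*-\varepsilon$ if $t=\tau-1$, and from $4+\Gamma_*-2\varepsilon$ if $t=\tau-2$.
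Both of these numbers lie in the open interval $(2/3,2)$. As $\Gamma>0$, we conclude that
$\Gamma>2/3$, and so $E>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The second inequality was noted after \eqref{eq:gap}. For the first, we may assume that $G$
is connected. Since $\mu(K_{d+1})=d+1=M(d,2)$, we may also assume that $G$ is not complete.
Suppose that $\mu:=\mu(G)>M(d_v,\alpha_v+1)$ for all $v$.

Put $k_v:=\max\{3,\alpha_v+1\}$. We claim that $M(d_v,k_v)<\mu$ for all $v$. Only the case
$\alpha_v=1$ needs an argument. Here $N[v]$ is a clique, so some $u\in N(v)$ has a neighbor
outside $N[v]$. Then $\alpha_u\geq2$ and $d_u>d_v$. By Theorem~\ref{thm:exact}, $M(d,k)$ is
the maximum of $\mu$ over a class of graphs that grows with $d$ and $k$. Hence
$M(d_v,3)\leq M(d_u,\alpha_u+1)<\mu$, as claimed.

A Laplacian eigenvector for $\mu$ satisfies \eqref{eq:eigen} with $\theta_v=\mu-d_v-1$.
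Since $M(d,k)\geq d+1$, we have $\theta_v>0$ and $\mu>2$. Take $\phi$ from
Lemma~\ref{lem:universal} and apply Lemma~\ref{lem:max} to a tight cluster $(v,W_0)$. If we
set $w_i:=0$ for $p<i\leq k_v-1$, then \eqref{eq:max} contradicts Lemma~\ref{lem:universal}
for the pair $(d_v,k_v)$.
\end{proof}

\subsection{The degree-sum bound}

The theorem of Motzkin and Straus \cite{MS}, applied to the complement $\overline H$ of a
graph $H$ with $\alpha(H)\leq r$, states that all nonnegative weights $p_u$ satisfy
\begin{equation}\label{eq:MS}
\bigg(\sum_{u\in V(H)}p_u\bigg)^2\leq r\bigg(\sum_{u\in V(H)}p_u^2+2\sum_{uw\in E(H)}p_up_w\bigg).
\end{equation}
For real numbers $a$ and $b$, define
\[
K(a,b):=\begin{cases}\dfrac{4a^3b^3}{(a^2+b^2)^2}&\text{if }ab>0,\\[2mm]0&\text{otherwise},\end{cases}
\qquad R(a,b):=ab-K(a,b).
\]

\begin{lemma}\label{lem:kernel}
For all real $a,b,c$, we have $R(a,b)\leq(a-b)^2$ and
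\[
R(a-b,a-c)+R(b-a,b-c)+R(c-a,c-b)\geq0.
\]
\end{lemma}

\begin{proof}
If $ab\leq0$, then $R(a,b)=ab\leq0$. If $ab>0$, then
\begin{equation}\label{eq:R}
R(a,b)=(a-b)^2\,\frac{ab(a+b)^2}{(a^2+b^2)^2}.
\end{equation}
This is at most $(a-b)^2$, because $2ab\leq a^2+b^2$ and $(a+b)^2\leq2(a^2+b^2)$.

For $a\geq b>0$ we have $a(a+b)\geq a^2+b^2$, so \eqref{eq:R} also gives
$R(a,b)\geq b(a-b)^2/a$. In the second assertion we may assume that $a\geq b\geq c$. With
$p:=a-b$ and $q:=b-c$, the sum equals $R(p+q,p)-pq+R(p+q,q)$. This is zero if $pq=0$, and
otherwise it is at least $\frac{pq^2}{p+q}-pq+\frac{qp^2}{p+q}=0$.
\end{proof}

\begin{lemma}\label{lem:vertex}
Let $r\geq2$, and let $H$ be a graph on $n$ vertices with $\alpha(H)\leq r$. Then all real
numbers $f_u$ $(u\in V(H))$ satisfy
\[
(r+1)\bigg(\sum_uf_u\bigg)^2\leq r(n+1)\sum_uf_u^2+\sum_{uw\in E(H)}\Psi(f_u,f_w),
\]
where $\Psi(a,b):=r\big(2ab-(a-b)^2\big)-2(r-1)R(a,b)$.
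\end{lemma}

\begin{proof}
For $\xi>0$ and each choice of sign, apply \eqref{eq:MS} with
$p_u=\max\{\pm f_u,0\}^3\,\mathrm e^{-\xi f_u^2}$. Add the two inequalities, multiply by
$4\xi$, and integrate over $\xi\in(0,\infty)$. Since
$\int_0^\infty\xi\mathrm e^{-\xi\sigma}\,\mathrm d\xi=\sigma^{-2}$ for $\sigma>0$, and
$K(a,a)=a^2$, the result is
\[
2\sum_{uw\in E(\overline H)}K(f_u,f_w)\leq(r-1)\bigg(\sum_uf_u^2+2\sum_{uw\in E(H)}K(f_u,f_w)\bigg).
\]
Lemma~\ref{lem:kernel} and $r\geq2$ give $2f_uf_w\leq2K(f_u,f_w)+r(f_u-f_w)^2$. Using this
on the edges of $\overline H$, we obtain
\[
\bigg(\sum_uf_u\bigg)^2\leq r\sum_uf_u^2+2\sum_{uw\in E(H)}\big(f_uf_w+(r-1)K(f_u,f_w)\big)
+r\sum_{uw\in E(\overline H)}(f_u-f_w)^2.
\]
The lemma follows on substituting $K(a,b)=ab-R(a,b)$ and
\[
\sum_{uw\in E(\overline H)}(f_u-f_w)^2=n\sum_uf_u^2-\bigg(\sum_uf_u\bigg)^2-\sum_{uw\in E(H)}(f_u-f_w)^2.\qedhere
\]
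\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
If $k=2$, then all components of $G$ are complete and equality holds. Let $r:=k-1\geq2$,
and let $\bm x$ be a unit Laplacian eigenvector for $\mu:=\mu(G)>0$. For each nonisolated
vertex $v$, apply Lemma~\ref{lem:vertex} to $G[N(v)]$ with $f_u=x_v-x_u$, so that
$\sum_uf_u=\mu x_v$. Add the resulting inequalities.

We group the terms involving $\Psi$ by triangles of $G$. A triangle on which $\bm x$ takes
the values $a,b,c$ contributes
\[
\Psi(a-b,a-c)+\Psi(b-a,b-c)+\Psi(c-a,c-b).
\]
This is at most zero by Lemma~\ref{lem:kernel} and the identity
\[
2\big((a-b)(a-c)+(b-a)(b-c)+(c-a)(c-b)\big)=(b-c)^2+(a-c)^2+(a-b)^2.
\]
Since $\sum_{uv\in E(G)}(x_u-x_v)^2=\mu$, we conclude that
\[
(r+1)\mu^2\leq r\sum_{uv\in E(G)}(d_u+d_v+2)(x_u-x_v)^2\leq r\mu\max_{uv\in E(G)}(d_u+d_v+2).
\]
Dividing by $(r+1)\mu$ completes the proof.
\end{proof}

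\section{Applications to independence complexes and transversals}\label{sec:applications}

As in \cite{AAB,LN}, bounds on $\mu(G)$ have topological consequences. Let $\mathcal I(G)$
be the complex of independent sets of $G$. Its homological connectivity
$\eta_{\mathrm H}(\mathcal I(G))$ is the supremum of the integers $q$ such that its reduced
real homology vanishes in all dimensions up to $q-2$. Aharoni, Berger, and Meshulam
\cite{ABM} proved that every graph with at least one edge satisfies
\begin{equation}\label{eq:ABM}
\eta_{\mathrm H}(\mathcal I(G))\geq\frac{|V(G)|}{\mu(G)}.
\end{equation}
An independent transversal of a partition $V_1,\ldots,V_m$ of $V(G)$ is an independent set
that meets each part in one vertex. By a theorem of Meshulam \cite{Meshulam}, one exists
provided that $\eta_{\mathrm H}(\mathcal I(G_S))\geq|S|$ for all nonempty $S\subseteq[m]$,
where $G_S:=G[\bigcup_{i\in S}V_i]$.

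\begin{corollary}\label{cor:applications}
Let $k\geq2$, let $G$ be an induced $K_{1,k}$-free graph on $n$ vertices, none of them
isolated, and put
\[
\Lambda:=\min\left\{\max_{v\in V(G)}M(d_v,\alpha_v+1),\ \left(1-\frac1k\right)\max_{uv\in E(G)}(d_u+d_v+2)\right\}.
\]
Then $\eta_{\mathrm H}(\mathcal I(G))\geq\lceil n/\Lambda\rceil$, and every partition of
$V(G)$ into parts of size at least $\Lambda$ has an independent transversal.
\end{corollary}

\begin{proof}
Theorems~\ref{thm:local} and~\ref{thm:edge} give $\mu(G)\leq\Lambda$, so the first assertion
follows from \eqref{eq:ABM}. For the second, let $S\subseteq[m]$ be nonempty. If $G_S$ has
no edges, then $\mathcal I(G_S)$ is contractible. Otherwise, since $\mu$ does not increase
on passing to a subgraph, \eqref{eq:ABM} gives
$\eta_{\mathrm H}(\mathcal I(G_S))\geq|S|\Lambda/\mu(G_S)\geq|S|$. Now apply Meshulam's theorem.
\end{proof}

Since $\Lambda\leq M(\Delta(G),k)\leq(2-\frac2k)(\Delta(G)+1)$, this strengthens
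Corollaries~3.1 and~3.2 of \cite{LN}. The required part size can drop even for regular
graphs. For $d=16$ and $k=7$, it is $M(16,7)=29$ instead of $30$.

\section{Weighted clique extensions and sharpness}\label{sec:sharpness}

The examples in \cite{AAB,LN} are clique extensions with constant weights. Allowing two
consecutive weights produces extremal graphs for every degree.

\begin{proposition}\label{prop:extension}
Let $k\geq3$ and $d\geq2$. Then $\mathcal E(d,k)$ is nonempty, and every
$G\in\mathcal E(d,k)$ satisfies the following.
\begin{enumerate}
\item[$(1)$] Each vertex $v$ has $d_v=d$ and $\alpha_v=\min\{k-1,d\}$.
\item[$(2)$] $M(d,k)$ is an eigenvalue of $L(G)$, and $d-M(d,k)$ is an eigenvalue of $A(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n_1,\ldots,n_q$ be the nonzero parts of the balanced partition of $d+1$, so that
$q=\min\{k,d+1\}\geq3$. Take the graph with vertices $a_1,\ldots,a_q,b_1,\ldots,b_q$ and
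edges $a_ib_j$ for $i\neq j$, and give $a_i$ and $b_i$ the weight $n_i$. This graph is
connected and bipartite, and its clique extension lies in $\mathcal E(d,k)$.

Now let $G=B[\bm w]$ be any member of $\mathcal E(d,k)$, and let $v\in V_a$. The graph
$G[N[v]]$ has $d+1$ vertices. It is the join of the clique $V_a$ with a disjoint union of
$q-1$ cliques, because $B$ is bipartite. This proves (1).

For (2), put $\theta:=M(d,k)-d-1$. Let $\sigma_a$ be $1$ on one side of $B$ and $-1$ on the
other, and set $x_v:=\sigma_a/(\theta+2w_a)$ for $v\in V_a$. By the equality case of
Lemma~\ref{lem:balanced},
\[
\sum_{u\in N[v]}x_u=\sigma_a\bigg(\frac{w_a}{\theta+2w_a}-\sum_{b:\,ab\in E(B)}\frac{w_b}{\theta+2w_b}\bigg)
=\sigma_a\left(\frac{2w_a}{\theta+2w_a}-1\right)=-\theta x_v.
\]
Hence $A(G)\bm x=(d-M(d,k))\bm x$ and $L(G)\bm x=M(d,k)\bm x$.
\end{proof}

Proposition~\ref{prop:extension} also shows that Theorem~\ref{thm:local} is the best bound
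of its form. Suppose that a function $F$ satisfies $\mu(G)\leq\max_vF(d_v,\alpha_v)$ for all
graphs without isolated vertices, and let $1\leq r\leq d$. Taking $G\in\mathcal E(d,r+1)$ if
$r\geq2$, and $G=K_{d+1}$ if $r=1$, we get $F(d,r)\geq M(d,r+1)$.

Theorem~\ref{thm:edge} is attained by the members of $\mathcal E(d,k)$ when $k\mid d+1$, and
also by irregular graphs. Let $G$ be the clique extension of $K_{k-1,k-1}$ with weight $1$
on one side and weight $b\geq1$ on the other. Its degrees are $(k-1)b$ and $b+k-2$, and
$\max_{uv\in E(G)}(d_u+d_v+2)=k(b+1)$. Since $G$ is a join, $\mu(G)=|V(G)|=(k-1)(b+1)$, so
equality holds. For these graphs, the ratio of the bound \eqref{eq:LN} to $\mu(G)$ tends to
$2-2/k$ as $b\to\infty$.

Finally, one might hope to merge Theorems~\ref{thm:local} and~\ref{thm:edge} by bounding
$\mu(G)$ by the maximum over all edges $uv$ of
\[
\frac{\alpha_u}{\alpha_u+1}(d_u+1)+\frac{\alpha_v}{\alpha_v+1}(d_v+1).
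\]
This bound is false. For two triangles sharing a vertex, the maximum is $29/6$, while $\mu(G)=5$.

\section*{Declaration on the use of AI}

The results, proofs, and text of this paper were produced by an AI system.

\end{document}
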